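\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{conjecture}[lemma]{Conjecture}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\RInd}{RInd}
\DeclareMathOperator{\Dist}{Dist}
\DeclareMathOperator{\pdim}{pdim}
\newcommand{\St}{\mathrm{St}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\NN}{\mathbb N}
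\newcommand{\PP}{\mathbb P}
\newcommand{\mm}{\mathfrak m}
\newcommand{\RPhi}{\mathbf R\Phi}
\newcommand{\tPhi}{\widehat\Phi}
\newcommand{\tPsi}{\widehat\Psi}
\newcommand{\Sp}[1]{S_+\langle #1\rangle}

\title{The Frobenius morphism and the invariants of binary forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be the ring of joint $\SL_2$-invariants of any number of binary forms, over an algebraically closed field whose characteristic $p$ exceeds the degree of each form. We give an explicit finite list of modules into which all the $R^{1/p^r}$ decompose, so that $R$ has finite F-representation type (FFRT). Raedschelders, \v Spenko and Van den Bergh obtained such a list for $n$ linear forms and $p\ge\max\{n-2,3\}$. We deduce FFRT for $k[X]^{\SL_2}$ whenever $X$ and $k[X]$ have good filtrations, and we prove their FFRT conjecture for all reductive groups of semisimple rank one. We also show that FFRT can fail as soon as a form of degree at least $p^2$ is present.
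\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $R=k\oplus R_1\oplus\cdots$ be a reduced finitely generated graded algebra over an algebraically closed field $k$ of characteristic $p>0$. Following Smith and Van den Bergh \cite{SVdB}, one says that $R$ has \emph{finite F-representation type} (FFRT) if, up to isomorphism and shift, only finitely many indecomposable $\QQ$-graded modules occur as summands of the $R^{1/p^r}$, $r\ge1$. A graded algebra in characteristic zero has FFRT if it has a flat graded model of finite type over a finitely generated $\ZZ$-algebra, all of whose geometric fibers in positive characteristic have FFRT.

Invariant rings of linearly reductive groups have FFRT \cite{SVdB}. Since most reductive groups are not linearly reductive modulo $p$, this leaves open the following.

\begin{conjecture}\cite[Conjecture 1.3]{RSV2}\label{conj}
In characteristic zero, $k[X]^G$ has FFRT for every representation $X$ of a reductive group $G$.
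\end{conjecture}

Raedschelders, \v Spenko and Van den Bergh \cite{RSV1,RSV2} settled the case where $\SL_2=\SL(V)$ acts on $V^{\oplus n}$, so that the invariant ring is the Pl\"ucker ring of $\Gr(2,n)$. They decomposed $R^{1/p}$ for all $p$, and all the $R^{1/p^r}$ for $p\ge\max\{n-2,3\}$. In the same range Lyle \cite{Lyle} has computed the multiplicities. FFRT passes to graded direct summands, and this has been used to derive it for some torus quotients of the Pl\"ucker ring: the quintic del Pezzo surface \cite{Mal} and determinantal rings of rank two \cite{Lyle}. Here we treat arbitrary systems of binary forms, with a bound on $p$ that does not depend on the number of forms.

\subsection{The main results}
Let $\dim V=2$ and put
\begin{equation}\label{eq:setting}
G=\SL(V),\qquad W=\bigoplus_{i=1}^mS^{d_i}V\quad(1\le d_i<p),\qquad S=\Sym(W),\qquad R=S^G.
\end{equation}
Two numbers govern the answer:
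\[
n=\sum_i d_i,\qquad s=\sum_i\lfloor (d_i+1)^2/4\rfloor .
\]
The second is the sum of the positive weights of $W$, and $s\ge n$. We assume $n\ge4$.

Let $T(i)$ be the indecomposable tilting module of highest weight $i$ and put $T\{i\}=(T(i)\otimes S)^G$. For $t\in\NN^m$ write $d_t=\sum_id_it_i$. Multiplication of binary forms makes
\begin{equation}\label{eq:Mj}
M_j=\bigoplus_{t\in\NN^m}S^{j+d_t}V\qquad(j\ge0)
\end{equation}
into a $G$-equivariant $S$-module. It has a minimal resolution $P_\bullet\to M_j$ by modules $T\otimes S$ with $T$ tilting (\S\ref{sec:tiltfree}), and we set
\begin{equation}\label{eq:Kjl}
K_{jl}=\ker(P_l\to P_{l-1}),\qquad K\{j,l\}=K_{jl}^G .
\end{equation}

\begin{theorem}(\S\ref{sec:proofs})\label{thm:main}
For every $r\ge1$ the $R$-module $R^{1/p^r}$ is a direct sum of shifts of modules from the list
\[
\bigl\{K\{j,l\}\mid 1\le j,l\le n-3\bigr\}\cup\bigl\{T\{i\}\mid 0\le i\le s-3\bigr\}.
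\]
If $W$ is generic in the sense of \cite[\S3.1]{RSV2}, these modules are indecomposable and pairwise non-isomorphic.
\end{theorem}

For $W=V^{\oplus n}$ we have $s=n$ and there is no condition on $p$. If in addition $p\ge\max\{n-2,3\}$, the list is the one in \cite[Theorem 1.6]{RSV2}. For every $W$ we determine exactly which $K_{jl}$ occur (\S\ref{sec:occur}). The answer can depend on the residue class of $p$, however large $p$ is. For one quintic, $K_{12}$ and $K_{21}$ occur if and only if $p\equiv\pm2\pmod 5$.

Finiteness itself holds beyond the setting \eqref{eq:setting}.

\begin{theorem}(\S\ref{sec:proofs})\label{thm:ffrt}
Let $X$ be a representation of $\SL_2$ in any positive characteristic $p$. If $X$ and $k[X]$ have good filtrations, then $k[X]^{\SL_2}$ has FFRT and its ring of differential operators is simple. This applies to every tilting module $X$ with weights $\le 2p-2$.
\end{theorem}

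For instance, the invariants of any number of $2\times2$ matrices under simultaneous conjugation have FFRT in every positive characteristic.

\begin{theorem}(\S\ref{sec:proofs})\label{thm:rankone}
Conjecture \ref{conj} holds for all representations of all reductive groups of semisimple rank one, connected or not.
\end{theorem}

It is natural to ask whether every ring of $\SL_2$-invariants has FFRT in every characteristic. The answer is no.

\begin{theorem}(\S\ref{sec:counter})\label{thm:counter}
Let $X$ be a representation of $\SL_2$ in characteristic $p$ having $S^dV\oplus V^{\oplus3}$ as a direct summand, where $d\ge p^2$. Then $k[X]^{\SL_2}$ does not have FFRT.
\end{theorem}

Two questions remain open. We do not know whether FFRT holds for all systems of binary forms whose largest degree $d$ satisfies $p\le d<p^2$. Nor do we determine, for general $W$, which of the $T\{i\}$ in Theorem \ref{thm:main} really occur.

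\subsubsection{Method and relation to earlier work}
The framework comes from \cite{RSV1,RSV2}. One takes invariants under the Frobenius kernel $G_1$ repeatedly, computes Tate cohomology on a Borel subgroup, and turns a formality statement into a decomposition into syzygies of the $M_j$.

The new ingredient is the proof of formality. In \cite{RSV2} it is a computation with an explicit Koszul complex, which needs $p\ge n-2$. We do not compute the resolution of $M_j$ at all. Instead we use that the $v$-th Tate cohomology of $T\otimes S$ is freely generated, over a polynomial quotient of $S$, in weight exactly $v$. This purity forces all the required splittings (Proposition \ref{prop:key}).

To prove Theorem \ref{thm:ffrt} we factor binary forms into linear forms and descend FFRT to a direct summand, the latter step being the one used in \cite{Mal,Lyle}. For large $p$, and hence for Theorem \ref{thm:rankone}, this argument could also start from \cite[Theorem 1.6]{RSV2}. In Theorem \ref{thm:counter} the obstruction is a transcendental parameter in a representation of $(\ZZ/p)^2$, which is moved by Frobenius. For finite groups this mechanism is due to Hashimoto and Singh \cite{HS}.

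\section{Notation and conventions}\label{sec:notation}
Up to and including \S\ref{sec:occur} we are in the setting \eqref{eq:setting}, with $n\ge4$. We write $\bar j=n-2-j$, $\mm=S_{>0}$ and $(-)^\vee=\Hom_S(-,S)$. Unadorned tensor products are over $k$.

Let $x,y$ be a basis of $V$ of weights $1,-1$. Let $U$ be the group of substitutions $x\mapsto x+cy$, $y\mapsto y$, and $B$ its normalizer. Frobenius kernels are written $G_r$, $B_1$, $U_1$. We have $\Dist(U_1)=k[F]/(F^p)$, where $F$ acts on $S^aV$ as $y\,\partial/\partial x$. The character of $B$ of weight $w$ is $k_w$, and $\Ind=\Ind_B^G$. Thus $\Ind k_w=S^wV$ for $w\ge0$, and $R^1\Ind k_w=0$ for $w\ge-1$. We put $\St=S^{p-1}V$.

A $G$-module with a good filtration is called \emph{good}. We freely use the following facts \cite[II.4, II.E]{Jan}. Good modules are closed under tensor products, summands and cokernels of injections. If $T$ is tilting and $N$ is good then $\Ext_G^{>0}(T,N)=0$. One has $T(a)=S^aV$ for $a\le p-1$, and $T(a)$ is $G_1$-projective for $a\ge p-1$.

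The ring $S$ is $\NN^m$-graded. Equivariant $S$-modules are $\QQ^m$-graded and morphisms preserve degrees, but \emph{shifts of the grading are omitted from the notation}. The derived categories are $D(G,S)$ and $D(B,S)$.

Let $z_i\in S^{d_i}V$ be the highest weight vector and let $W'\subset W$ be the span of the remaining monomials. Put
\[
S_+=S/W'S=k[z_1,\dots,z_m],\qquad \Sp w=k_w\otimes S_+ .
\]
The group $U$ acts trivially on $S_+$, the $z_i$ have positive weights, and $M_j=\RInd\Sp j$ for $j\ge0$.

For a $(G,S^p)$-module $N$, let $\Phi N$ be $N^{G_1}$ with $f\in S$ acting as $f^p$. It is a $(G,S)$-module, in which weights and degrees have been divided by $p$. Define $\Psi N$ in the same way using $B$ and $B_1$. Then $\Phi^rS$ is $S^{G_r}$ viewed as a module over $S^{p^r}\cong S$, and
\begin{equation}\label{eq:inv}
(\Phi^rS)^G\cong R^{1/p^r}.
\end{equation}
By a theorem of van der Kallen \cite[Corollary 2.2]{vdK}, $\Phi$ preserves good modules.

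\section{Preliminaries}

\subsection{Tilt-free resolutions}\label{sec:tiltfree}
For $d<p$, pulling back along $(\PP^1)^d\to\PP^d$ gives Hermite reciprocity
\begin{equation}\label{eq:hermite}
S^c(S^dV)\cong\bigl((S^cV)^{\otimes d}\bigr)^{\mathfrak S_d}.
\end{equation}
The right side is a summand of $(S^cV)^{\otimes d}$. Hence $S$ is good.

As in \cite{RSV1}, a module is \emph{tilt-free} if it has the form $T\otimes S$ with $T$ a finite dimensional graded tilting module. Tilt-free modules form a Krull--Schmidt category, and higher $\Ext$-groups from tilt-free modules to good modules vanish. So the bounded homotopy category of tilt-free modules embeds fully faithfully in $D(G,S)$.

A complex is \emph{minimal} if no component of its differential between indecomposable summands is invertible. A bounded complex of tilt-free modules is the direct sum of a minimal complex and a contractible one, and the minimal part is determined by the image in $D(G,S)$. The next lemma only uses that $S$ is a good symmetric algebra.

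\begin{lemma}\label{lem:res}
Let $N$ be a finitely generated $(G,S)$-module.
\begin{enumerate}
\item In $D(G,S)$, $N$ is isomorphic to a bounded minimal complex $P^\bullet$ of tilt-free modules.
\item If $N$ is good, then $P^\bullet$ is a left resolution of $N$, and all its syzygies are good.
\item If $N$ is $S$-free and $N$, $N^\vee$ are good, then $N$ is tilt-free.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) $N$ has a finite resolution by equivariant free modules. Filtering these by the degrees of the generators gives quotients $L\otimes S$ with $L$ a representation. A representation with weights $\le c$ lies in the triangulated hull of $T(0),\dots,T(c)$.

(2) Suppose the last nonzero term $P^b$ has $b>0$. The inclusion $P^b[-b]\to P^\bullet$ lies in $\Ext^b(P^b,N)=0$, so it is null-homotopic. Then $P^{b-1}\to P^b$ is split surjective, contradicting minimality. The syzygies are good by induction, starting from the left end.

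(3) Applying (2) to $N$ and $N^\vee$ shows that $P^\bullet$ is concentrated in degree $0$.
\end{proof}

\subsection{The modules $M_j$ and $K_{jl}$}
The module $M_j$ is good. It is generated by $S^jV$, hence indecomposable. The variety $G\times^B\Spec S_+$ is smooth of dimension $m+1$ and proper over $\Spec S$, and its canonical bundle is attached to $k_{n-2}$. Since $\dim S=n+m$, Grothendieck duality gives
\begin{equation}\label{eq:dualM}
\RHom_S(M_j,S)\cong\RInd\Sp{\bar j}\,[1-n].
\end{equation}
In particular, for all $j\ge 0$,
\begin{equation}\label{eq:pd}
\Ext_S^{<n-1}(M_j,S)=0,\qquad \pdim M_j\le n,\qquad \pdim M_j=n-1\ \text{ if } j\le n-1 .
\end{equation}

\begin{proposition}\label{prop:K}
Let $1\le j,l\le n-3$.
\begin{enumerate}
\item The minimal resolution $P_\bullet$ of $M_j$ only involves $T(i)\otimes S$ with $i\le s-3$.
\item $K_{jl}$ is good and reflexive, and $K_{jl}^\vee\cong K_{\bar j\bar l}$.
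\item The $K_{jl}$ are indecomposable, not $S$-free, and pairwise non-isomorphic.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The Koszul resolution of $\Sp j$ has terms $k_j\otimes\wedge^aW'\otimes S$, and the weights $w$ of $k_j\otimes\wedge^aW'$ satisfy $1-s\le w\le j+s-n\le s-3$. For such $w$, the weights of $\Ind k_w$ and $R^1\Ind k_w$ are at most $s-3$. So $M_j$ lies in the triangulated hull of the $T(i)\otimes S$ with $i\le s-3$.

(2) Goodness is Lemma \ref{lem:res}(2). By \eqref{eq:dualM}, $P^\vee_{n-1-\bullet}$ is the minimal resolution of $M_{\bar j}$. As $K_{jl}$ is the cokernel of $P_{l+2}\to P_{l+1}$, its dual is $\ker(P_{l+1}^\vee\to P_{l+2}^\vee)=K_{\bar j\bar l}$.

(3) For $i>0$ the module $\Ext^i_S(K_{jl},S)$ is $M_{\bar j}$ if $i=\bar l$, and is zero otherwise. This gives the last two claims. If $K_{jl}=K'\oplus K''$, it also shows that one summand, say $K'$, is $S$-free. By (2) and Lemma \ref{lem:res}(3), $K'$ is tilt-free. The inclusion $K'\to K_{jl}$ lifts to $P_{l+1}$, since $K_{j,l+1}$ is good. The projection $K_{jl}\to K'$ extends to $P_l$, since $\Ext^{l+1}_{G,S}(M_j,K')=0$ by \eqref{eq:pd}. So the identity of $K'$ factors through the differential $P_{l+1}\to P_l$, and minimality forces $K'=0$.
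\end{proof}

\subsection{Duality}
\begin{lemma}\label{lem:dual}
There is a homogeneous $G$-equivariant $S^p$-linear map $\mathrm{tr}:S^{G_1}\to S^p$ such that, for every reflexive $(G,S)$-module $K$, the pairing $(f,g)\mapsto\mathrm{tr}(g(f))$ induces an isomorphism $\Phi(K^\vee)\cong(\Phi K)^\vee$. In particular $\Phi^rS$ is self-dual.
\end{lemma}

\begin{proof}
A nonzero $\xi\in\mathfrak{sl}_2$ has a kernel of dimension at most one on each $S^{d_i}V$. This is clear if $d_i=1$. Otherwise $p$ is odd, and $\xi$ acts either as a single Jordan block or with distinct eigenvalues. Letting $[\xi]$ run through $\PP^2$, we see that $G_1$ acts freely on $\Spec S$ outside a closed set of dimension $\le m+2$, hence of codimension $\ge n-2\ge2$.

By descent, $(-)^{G_1}$ is therefore an equivalence from reflexive $(G_1,S)$-modules to reflexive $S^{G_1}$-modules, compatible with duals. Under it, $\omega=\Hom_{S^p}(S^{G_1},S^p)$ corresponds to a reflexive graded $(G,S)$-module of rank one. Such a module is free on a $G$-invariant generator, because $S$ is factorial and $G$ has no nontrivial characters. So $\omega=S^{G_1}\cdot\mathrm{tr}$ with $\mathrm{tr}$ invariant, and
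\[
\Hom_{S^p}(K^{G_1},S^p)=\Hom_{S^{G_1}}(K^{G_1},\omega)\cong(K^\vee)^{G_1}.\qedhere
\]
\end{proof}

\subsection{Tate cohomology}
Fix an acyclic complex $C$ of $G_1$-projective $G$-representations with $Z^0C=k$. One can build it from the embeddings $L\to L\otimes\St\otimes\St$ and their duals. For a bounded complex $E$ of $(G,S^p)$-modules, or of $(B,S^p)$-modules in the last case, put
\[
\RPhi E=\Phi(C^{\ge0}\otimes E),\qquad \tPhi E=\Phi(C\otimes E),\qquad \tPsi E=\Psi(C\otimes E).
\]
These are exact functors on the bounded derived categories. They compute $G_1$-cohomology, and Tate cohomology for $G_1$ and $B_1$. We also apply $\tPsi$ to plain $B$-representations. The functor $\tPsi$ kills $U_1$-projective modules, and a tensor factor on which $B_1$ acts trivially can be pulled out of it.

There is a natural map $\RPhi\to\tPhi$. For a module $N$ it is an isomorphism on $H^v$ for $v\ge1$. On $H^0$ it is the surjection
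\begin{equation}\label{eq:H0}
N^{G_1}\to N^{G_1}/\sigma N,
\end{equation}
where $\sigma\in\Dist(G_1)$ is a nonzero integral. The element $\sigma$ has weight zero, since it spans a $G$-stable line. Moreover $\sigma F=0$ and $\Dist(G_1)$ is free over $k[F]/(F^p)$, so
\begin{equation}\label{eq:sigma}
\sigma\in\Dist(G_1)F^{p-1}.
\end{equation}

For a $G$-module $Q$, the derived $G_1$-invariants are obtained from the derived $B_1$-invariants by derived induction \cite{AJ}, \cite[II.12.2]{Jan}. If $Q$ is $G_1$-projective, this says that $\Psi Q$ is $\Ind$-acyclic and $\Ind\Psi Q=\Phi Q$. As $\Ind$ has cohomological dimension one, we get a natural isomorphism
\begin{equation}\label{eq:AJ}
\tPhi E\cong\RInd\tPsi E .
\end{equation}

Call $v\in\ZZ$ \emph{admissible for} $c\in\NN$ if either $v$ is even and $c\equiv0\pmod p$, or $v$ is odd and $c\equiv-2\pmod p$. The next lemma is from \cite{RSV1}. We include a proof.

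\begin{lemma}\label{lem:small}
For $0\le a\le p-1$ we have $\tPsi(S^aV)\cong\bigoplus_vk_v[-v]$ in $D(B)$, where $v$ runs through the integers admissible for $a$.
\end{lemma}

\begin{proof}
Both sides vanish for $a=p-1$. For $a\le p-2$, the periodic resolution of $k$ over $k[F]/(F^p)$ shows that $\widehat H^v(U_1,S^aV)$ is one-dimensional. Its weight is $vp-a$ for even $v$ and $(v-1)p+a+2$ for odd $v$. Keeping the weights divisible by $p$, we see that both sides have the same cohomology. The exact sequences
\[
0\to k\to\St\otimes k_{p-1}\to S^{p-2}V\otimes k_p\to0,\qquad
0\to S^{p-2}V\to\St\otimes k_1\to k_p\to0
\]
give $\tPsi(k)\cong\tPsi(S^{p-2}V)\otimes k_1[-1]$ and $\tPsi(S^{p-2}V)\cong\tPsi(k)\otimes k_1[-1]$. Transporting the canonical map $k\to\tPsi(k)$ along these isomorphisms yields, for each admissible $v$, a map $k_v[-v]\to\tPsi(S^aV)$ which is bijective on $H^v$. The sum of these maps is an isomorphism.
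\end{proof}

\section{Invariants of the higher Frobenius kernels}
Theorem \ref{thm:main} will follow from its equivariant version.

\begin{theorem}\label{thm:equiv}
For every $r\ge 1$, each indecomposable summand of $\Phi^rS$ is one of the $K_{jl}$ with $1\le j,l\le n-3$, or one of the $T(i)\otimes S$ with $0\le i\le s-3$.
\end{theorem}

We obtain it by iterating the following rule. Given $j$, put
\[
u_t=\lfloor (j+d_t)/p\rfloor,\qquad
\mathcal A_j=\{(t,v)\in[0,p-1]^m\times\ZZ\mid v\text{ is admissible for }j+d_t\}.
\]
Call a module \emph{diagonal} if it is a direct sum of a tilt-free module and finitely many modules $K_{vv}$ with $1\le v\le n-3$.

\begin{theorem}\label{thm:step}
If $P$ is tilt-free then $\Phi P$ is diagonal. For $1\le j,l\le n-3$ there is a diagonal module $D$ with
\begin{equation}\label{eq:step}
\Phi K_{jl}\cong D\ \oplus
\bigoplus_{\substack{(t,v)\in\mathcal A_j,\ u_t\le l\\ 0\le v\le n-3-l}}K_{u_t+v,\,l+v}
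\ \oplus
\bigoplus_{\substack{(t,v)\in\mathcal A_j,\ u_t> l\\ -l\le v\le -1}}K_{u_t+v,\,l+v+1}.
\end{equation}
The summands $K_{j'l'}$ satisfy $1\le j'\le l'\le n-3$ in the first sum, and $1\le l'\le j'\le n-3$ in the second.
\end{theorem}

In \S\ref{sec:formal} we determine $\tPsi K_{jl}$. In \S\ref{sec:induce} we induce the result to $G$, and in \S\ref{sec:decomp} we convert it into the two theorems.

\section{Purity and formality}\label{sec:formal}

\subsection{Pure complexes}
\begin{definition}
An object $X$ of $D(B,S)$ is \emph{pure of excess $e$} if $X\cong\bigoplus_{v\in\ZZ}(L^v\otimes S_+)[-v]$, where $L^v$ is a finite dimensional graded $B$-representation all of whose weights equal $v+e$. By \emph{pure} we mean pure of excess $0$.
\end{definition}

The shift $[-1]$ lowers the excess by one. Write $h^v(X)$ for the weight $v$ subspace of $H^v(X)$. If $X$ is pure then $h^v(X)=L^v$, because the $z_i$ have positive weights. Hence any family of graded subspaces of the $h^v(X)$ determines a pure direct summand of $X$, with a pure complement.

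The following is an infinitesimal form of the periodicity of symmetric powers found by Almkvist and Fossum \cite{AF}. For $d=1$ compare \cite[\S6.1]{RSV2}.

\begin{lemma}\label{lem:period}
Let $1\le d<p$ and $Q=\Sym(S^dV)$. Let $z\in Q_1$ be the highest weight vector, and view $k[z]$ as the quotient of $Q$ by the other weight vectors of $Q_1$. There is a surjection of graded $(B,Q^p)$-modules
\[
\pi:Q\to\Bigl(\bigoplus_{a=0}^{p-1}Q_a\Bigr)\otimes k[z^p]
\]
whose kernel is $U_1$-projective.
\end{lemma}

\begin{proof}
Let $\partial^{(c)}$ be the divided powers of $\partial=\partial/\partial z$. They commute with $U$, because the coefficient of $z$ is a $U$-invariant linear form on $Q_1$. For $f\in Q_{a+pb}$ with $0\le a<p$ set $\pi(f)=\partial^{(pb)}f\otimes z^{pb}$. This map is $B$-equivariant. For $w\in Q_1$, the Leibniz rule and $\partial^{(pb+p)}f=0$ give $\partial^{(pb+p)}(w^pf)=\partial(w)^p\,\partial^{(pb)}f$. So $\pi$ is $Q^p$-linear, and $g\otimes z^{pb}\mapsto gz^{pb}$ is a $U_1$-equivariant section.

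It remains to show that $Q_{a+pb}\cong Q_a\oplus(\text{projective})$ over $U_1$. For $d=1$ this holds because $F$ acts on $S^{a+pb}V$ with one Jordan block of size $a+1$ and $b$ further blocks of size $p$. Taking tensor powers gives an $\mathfrak S_d$-stable decomposition $(S^{a+pb}V)^{\otimes d}\cong(S^aV)^{\otimes d}\oplus(\text{projective})$. Now apply \eqref{eq:hermite}.
\end{proof}

A complex of $\QQ^m$-graded modules is canonically the direct sum of its parts in the various cosets of $\ZZ^m$. For $t\in[0,p-1]^m$ we write $X_{[t]}$ for the part in degrees $t/p+\ZZ^m$. If $N$ is $\ZZ^m$-graded, these parts exhaust $\tPsi N$.

\begin{proposition}\label{prop:pure}
\leavevmode
\begin{enumerate}
\item If $P$ is tilt-free, then $\tPsi P$ is pure.
\item If $N$ is a finitely generated good $(G,S)$-module, then all weights of $H^v(\tPsi N)$ are $\ge v$.
\item We have $(\tPsi M_j)_{[t]}\cong\bigoplus_{v:\,(t,v)\in\mathcal A_j}\Sp{u_t+v}[-v]$, with generators in degree $t/p$. In particular this object is pure of excess $u_t$.
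\end{enumerate}
\end{proposition}

\begin{proof}
(1) The tensor product of the maps $\pi$ is a surjection $S\to A\otimes S_+^p$ with $U_1$-projective kernel, where
\begin{equation}\label{eq:A}
A=\bigotimes_{i=1}^m\ \bigoplus_{a=0}^{p-1}S^a(S^{d_i}V).
\end{equation}
Hence $\tPsi(T\otimes S)\cong\tPsi(T\otimes A)\otimes S_+$. For $a<p$ the $a$-th symmetric power is a summand of the $a$-th tensor power, so $A$ is tilting. Thus $T\otimes A$ is a sum of $G_1$-projective modules and modules $S^aV$ with $a\le p-2$, and Lemma \ref{lem:small} applies.

(2) Let $P_\bullet\to N$ be a finite tilt-free resolution. Then $H^v(\tPsi N)$ is filtered by subquotients of the $H^{v+i}(\tPsi P_i)$, $i\ge0$. Now use (1).

(3) Write $j+d_t=a+pu_t$. For $b\in\NN^m$, the component of $M_j$ of degree $t+pb$ is $S^{a+p(u_t+d_b)}V$. Applying Lemma \ref{lem:period} with $d=1$ to each component gives a $B$-equivariant surjection
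\[
\bigoplus_{b\in\NN^m}(M_j)_{t+pb}\to S^aV\otimes k_{pu_t}\otimes S_+^p,\qquad
f\mapsto\partial_x^{(pu_t+pd_b)}f\otimes1\otimes \prod_i z_i^{pb_i},
\]
with $U_1$-projective kernel. It is $S^p$-linear, because $W$ acts by multiplication of forms and $\pi$ is $k[x^p,y^p]$-linear. Lemma \ref{lem:small} finishes the proof.
\end{proof}

\subsection{Tate cohomology of the syzygies}
Fix $j\ge0$. With $K_{j,-1}=M_j$ we have exact sequences of good modules
\begin{equation}\label{eq:ses}
0\to K_{jl}\to P_l\to K_{j,l-1}\to0\qquad(l\ge0).
\end{equation}
Let $\delta_l:M_j[-l-1]\to K_{jl}$ be the composite of the connecting morphisms.

\begin{proposition}\label{prop:key}
Let $t\in[0,p-1]^m$ and $l\ge-1$.
\begin{enumerate}
\item If $u_t>l$, then $(\tPsi\delta_l)_{[t]}$ is the inclusion of a direct summand of $(\tPsi K_{jl})_{[t]}$ with a pure complement.
\item If $u_t\le l$, then $(\tPsi\delta_l)_{[t]}=0$ and $(\tPsi K_{jl})_{[t]}$ is pure.
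\end{enumerate}
\end{proposition}

\begin{proof}
Put $u=u_t\ge 0$, $X_l=(\tPsi K_{jl})_{[t]}$ and $Y_l=(\tPsi P_l)_{[t]}$. By \eqref{eq:ses} there are distinguished triangles $X_l\to Y_l\to X_{l-1}\to$, and $Y_l$ is pure. By Proposition \ref{prop:pure}(2), $v$ is not a weight of $H^{v+1}(X_l)$. Therefore
\begin{equation}\label{eq:surj}
h^v(Y_l)\to h^v(X_{l-1})\quad\text{is surjective for all $v$ and all $l\ge0$.}
\end{equation}
We use induction on $l$. The case $l=-1$ is trivial, so let $l\ge 0$. Note that $X_{-1}[-l]$ is pure of excess $u-l$.

Suppose $u\le l$. Then $X_{l-1}$ is pure, by (2) for $l-1$ if $u<l$ and by (1) for $l-1$ if $u=l$. Using \eqref{eq:surj}, choose graded subspaces of the $h^v(Y_l)$ mapping bijectively onto the $h^v(X_{l-1})$. The corresponding summand of $Y_l$ maps to $X_{l-1}$ by a quasi-isomorphism. So the triangle splits. Its connecting morphism vanishes, and $X_l$ is isomorphic to the complementary pure summand of $Y_l$. This proves (2).

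Suppose $u>l$. By induction $X_{l-1}=X_{-1}[-l]\oplus N$ with $N$ pure. All weights of $H^v(X_{-1}[-l])$ exceed $v$, so $h^v(X_{l-1})=h^v(N)$. Hence $H^v(Y_l)\to H^v(X_{l-1})$ has image $H^v(N)$, and is obtained by tensoring the surjection \eqref{eq:surj} with $S_+$. Let $Z^v$ be the kernel of \eqref{eq:surj}. The long exact sequence gives
\begin{equation}\label{eq:HX}
0\to H^v(X_{-1}[-l-1])\to H^v(X_l)\to Z^v\otimes S_+\to0,
\end{equation}
where the first map is induced by $\delta_l$.

We now use the next term of the resolution. By \eqref{eq:surj} for $l+1$, the composite $h^v(Y_{l+1})\to h^v(X_l)\to Z^v$ is surjective. Choose graded subspaces of the $h^v(Y_{l+1})$ mapping bijectively onto the $Z^v$, and let $N'$ be the corresponding pure summand of $Y_{l+1}$. Then $H^v(N')\to H^v(X_l)\to Z^v\otimes S_+$ is bijective. By \eqref{eq:HX}, the morphism $X_{-1}[-l-1]\oplus N'\to X_l$ is a quasi-isomorphism. This proves (1).
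\end{proof}

\section{Passing from $B$ to $G$}\label{sec:induce}
The complex $\RInd\Sp w$ has cohomology only in degrees $0$ and $1$, and only in degree $0$ if $w\ge-1$. So if $X=\bigoplus_v\Sp{v+e}^{\oplus c_v}[-v]$, then
\begin{equation}\label{eq:trunc}
\tau_{\ge b}\RInd X\cong\bigoplus_{v\ge b}M_{v+e}^{\oplus c_v}[-v]\qquad\text{for } b\ge-e .
\end{equation}
Call an object of $D(G,S)$ a \emph{diagonal complex} if it has the form $\bigoplus_{v\ge1}M_v^{\oplus c_v}[-v]$ with $c_v\in\NN$. By \eqref{eq:trunc}, $\tau_{\ge1}\RInd$ takes pure objects to diagonal complexes. With \eqref{eq:AJ} and Proposition \ref{prop:pure}(1) this gives:

\begin{corollary}\label{cor:P}
If $P$ is tilt-free, then $\tau_{\ge1}\RPhi P$ is a diagonal complex.
\end{corollary}

For $1\le j,l\le n-3$ let $E_{jl}$ be the complex $P_l\to\cdots\to P_0$, placed in degrees $0,\dots,l$. Up to sign, $\delta_l$ is the first map in the distinguished triangle
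\begin{equation}\label{eq:tri}
M_j[-l-1]\to K_{jl}\to E_{jl}\to M_j[-l].
\end{equation}

\begin{proposition}\label{prop:formal}
The object $\tau_{\ge1}\RPhi E_{jl}$ is the direct sum of a diagonal complex and of
\[
\bigoplus_{\substack{(t,v)\in\mathcal A_j\\ u_t\le l,\ v\ge0}}M_{u_t+v}[-l-v]
\ \oplus
\bigoplus_{\substack{(t,v)\in\mathcal A_j\\ u_t> l,\ -l\le v\le-1}}M_{u_t+v}[-l-v-1].
\]
The summands $M_{j'}[-l']$ satisfy $1\le j'\le l'$ in the first sum, and $1\le l'\le j'\le n-3$ in the second.
\end{proposition}

\begin{proof}
By \eqref{eq:AJ}, \eqref{eq:trunc} and Proposition \ref{prop:pure}(3),
\begin{equation}\label{eq:PhiM}
\tau_{\ge b}(\tPhi M_j)_{[t]}\cong\bigoplus_{v\ge b,\ (t,v)\in\mathcal A_j}M_{u_t+v}[-v]\qquad\text{for }b\ge-u_t .
\end{equation}
The $G_1$-invariant binary forms are the polynomials in $x^p,y^p$. So $(\Phi M_j)_{[t]}$ has the Hilbert function of $M_{u_t}$ if $p$ divides $j+d_t$, and is zero otherwise. Comparing with \eqref{eq:PhiM}, we see that the surjection \eqref{eq:H0} is bijective for $M_j$. Hence
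\begin{equation}\label{eq:RPhiM}
\RPhi M_j\to\tau_{\ge0}\tPhi M_j\quad\text{is an isomorphism.}
\end{equation}

Apply $\RPhi$ to \eqref{eq:tri}. Since $H^0(\RPhi E_{jl})=\Phi K_{jl}$, the octahedral axiom shows that $\tau_{\ge1}\RPhi E_{jl}$ is the cone of $\RPhi M_j[-l-1]\to\tau_{\ge1}\RPhi K_{jl}$. By naturality of $\RPhi\to\tPhi$, this map is the composite
\[
\theta:\ \RPhi M_j[-l-1]\to\tPhi M_j[-l-1]\xrightarrow{\ \tPhi\delta_l\ }\tPhi K_{jl}\to\tau_{\ge1}\tPhi K_{jl}.
\]
We examine each part $\theta_{[t]}$ using \eqref{eq:AJ} and Proposition \ref{prop:key}.

If $u_t\le l$, then $\theta_{[t]}=0$ and its target is a diagonal complex. The cone is the sum of this complex and $(\RPhi M_j)_{[t]}[-l]$, which is given by \eqref{eq:RPhiM} and \eqref{eq:PhiM}.

If $u_t>l$, the target is the sum of a diagonal complex and $(\tau_{\ge-l}\tPhi M_j)_{[t]}[-l-1]$, and $\theta_{[t]}$ is the natural map to the second summand. By \eqref{eq:RPhiM}, the cone of $\RPhi M_j\to\tau_{\ge-l}\tPhi M_j$ is $\tau_{\le-1}\tau_{\ge-l}\tPhi M_j$. This is given by \eqref{eq:PhiM} with $b=-l$.

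It remains to check the inequalities. In the first sum, $j'\le l'$ is clear. Also $j'\ge1$, since $v=0$ forces $pu_t=j+d_t>0$. In the second sum, $1\le l'\le j'$ is clear, and we use $j+d_t\le np-3$. If $v$ is even, then $u_t\le n-1$ and $v\le-2$. If $v$ is odd, then $p(u_t+1)=j+d_t+2<np$, so $u_t\le n-2$. In both cases $j'\le n-3$.
\end{proof}

\section{Decomposition into indecomposables}\label{sec:decomp}

\subsection{From formality to direct summands}
The following is a variant of \cite[Theorem 4.3]{RSV2}, which is stated there for $W=V^{\oplus n}$.

\begin{proposition}\label{prop:decomp}
Let $E$ be a bounded complex of tilt-free modules in degrees $\ge0$, such that $K=H^0(E)$ and $K^\vee$ are good. Assume that
\[
\tau_{\ge1}\RPhi E\cong\bigoplus_aM_{j_a}[-l_a]\qquad\text{with }1\le j_a\le\max\{l_a,n-3\}.
\]
Then $\Phi K$ is the direct sum of a tilt-free module and $\bigoplus_{l_a\le n-3}K_{j_al_a}$.
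\end{proposition}

\begin{proof}
Put $N=\Phi K$, $X=\RPhi E$ and $X'=\tau_{\le n-3}X$. The module $K$ is reflexive. By van der Kallen's theorem and Lemma \ref{lem:dual}, both $N$ and $N^\vee$ are good. We first show
\begin{equation}\label{eq:dualX}
\RHom_S(X',S)\cong N^\vee .
\end{equation}

If $Q$ is a $G_1$-projective representation, then $(Q\otimes S)^{G_1}$ is an $S^p$-summand of a finite sum of copies of $S$. So $X$ is a complex of finitely generated free $S$-modules in degrees $\ge0$, and $H^i_\mm(X)=0$ for $i<\dim S$. For $l_a\ge n-2$, the hypothesis and \eqref{eq:pd} give $\pdim M_{j_a}\le l_a+1$. Hence the same vanishing holds for $(\tau_{\ge n-2}X)[-1]$. By the triangle $(\tau_{\ge n-2}X)[-1]\to X'\to X\to$ it holds for $X'$. Local duality now yields $\Ext^i_S(X',S)=0$ for $i>0$.

Next consider the triangle $N\to X'\to Z\to$, where $Z=\bigoplus_{l_a\le n-3}M_{j_a}[-l_a]$. By \eqref{eq:pd}, $\Ext^i_S(Z,S)=0$ for $i\le1$. So $\Ext^i_S(X',S)=\Ext^i_S(N,S)$ for $i\le0$, and \eqref{eq:dualX} follows.

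By \eqref{eq:dualX}, the dual of a finite tilt-free resolution of $N^\vee$ is a complex $Q^0\to Q^1\to\cdots$ representing $X'$. Its module of $0$-cycles is $N$. Splice it with a finite tilt-free resolution of $N$. The result is a bounded complex of tilt-free modules which represents $\tau_{\ge1}X'=Z$ and has $N$ as its module of $0$-cycles. This complex is the sum of a contractible complex and the minimal complex of $Z$. The $0$-cycles of the former are tilt-free. Those of the latter are $\bigoplus_{l_a\le n-3}K_{j_al_a}$, by \eqref{eq:Kjl}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:step}]
Apply Proposition \ref{prop:decomp} to $E=P$ and to $E=E_{jl}$. The hypotheses hold by Corollary \ref{cor:P} and Propositions \ref{prop:K}(2) and \ref{prop:formal}.
\end{proof}

\subsection{The tilt-free summands}
\begin{proof}[Proof of Theorem \ref{thm:equiv}]
By induction on $r$ we may assume that $K=\Phi^{r-1}S$ is a sum of modules from the list. By Theorem \ref{thm:step} it suffices to exclude a summand $T(i)\otimes S$ of $\Phi K$ with $i\ge s-2$. We record two properties of $K$. They also hold for $K^\vee\cong K$.
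\begin{enumerate}
\item[(a)] The weights of $K/S^p_{>0}K$ have absolute value at most $ps-3$. Indeed, those of $K/\mm K$ are bounded by $s-3$, by Proposition \ref{prop:K}(1), and those of $S/S^p_{>0}S$ by $(p-1)s$.
\item[(b)] The module $H^0(\tPhi K)$ is generated in weights of absolute value at most $n-3$. Indeed, for $1\le j,l\le n-3$ we have $u_t-l-1\le n-3$. By Propositions \ref{prop:pure} and \ref{prop:key}, $\tPsi K$ is therefore a sum of objects pure of excess $e$ with $0\le e\le n-3$. By \eqref{eq:trunc}, $H^0(\tPhi K)$ is a sum of copies of the corresponding $M_e$.
\end{enumerate}

Suppose the summand exists. By Lemma \ref{lem:dual} there are $f\in K^{G_1}$ and $g\in(K^\vee)^{G_1}$, of weights $pi$ and $-pi$, with $\mathrm{tr}(g(f))\notin S^p_{>0}$. This condition is unaffected if we change $f$ by an element of $S^p_{>0}K^{G_1}$, and likewise for $g$. Since $i>n-3$, by (b) and \eqref{eq:H0} we may then assume $f=\sigma f'$ and $g=\sigma g'$, with $f'\in K$ and with $g'\in K^\vee$ of weight $-pi$.

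As $g$ is $G_1$-equivariant, $\mathrm{tr}(g(f))=\mathrm{tr}(\sigma(g(f')))$. The map $\mathrm{tr}\circ\sigma:S\to S^p$ is $S^p$-linear, so $g\notin S^p_{>0}K^\vee$. By \eqref{eq:sigma}, $F^{p-1}g'$ is then nonzero in $K^\vee/S^p_{>0}K^\vee$. Its weight is $-pi-2(p-1)\le-(ps-2)$, contradicting (a).
\end{proof}

\subsection{Which syzygies occur}\label{sec:occur}
Write $(j,l)\to(j',l')$ if $K_{j'l'}$ appears in one of the two explicit sums in \eqref{eq:step}.

\begin{corollary}\label{cor:occur}
The module $K_{vv}$, $1\le v\le n-3$, is a summand of $\Phi S$ if and only if $v$ is even or some $d_i$ is odd. The module $K_{jl}$ is a summand of some $\Phi^rS$ if and only if $(j,l)$ is reached from such a pair $(v,v)$ by a possibly empty chain of arrows.
\end{corollary}

\begin{proof}
If all $d_i$ are even then $p$ is odd, and $-1\in G$ acts trivially on $\Phi^rS$ and by $(-1)^v$ on $K_{vv}$. So in this case $K_{vv}$ with $v$ odd never occurs.

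By the proof of Proposition \ref{prop:pure}(1) and by Proposition \ref{prop:decomp}, $K_{vv}$ occurs in $\Phi S$ if the module $A$ of \eqref{eq:A} has the summand $k$ (for $v$ even) or $S^{p-2}V$ (for $v$ odd). The summand $k$ is always present, which also settles $p=2$.

Let $p$ and $d=d_i$ be odd. The character of the tilting module $S^{p-1-d}(S^dV)$ is a Gaussian binomial coefficient. Its value at $\zeta=\exp(\pi\sqrt{-1}/p)$ is $\prod_{a=1}^d\sin((p-a)\pi/p)/\sin(a\pi/p)=1$. At $\zeta$, characters of $G_1$-projective modules vanish. For $a\le p-2$, the character of $S^aV$ takes the value $\sin((a+1)\pi/p)/\sin(\pi/p)\ge1$, with equality only for $a=0,p-2$. As the weights of $S^{p-1-d}(S^dV)$ are odd, it has the summand $S^{p-2}V$. This proves the first claim. The second then follows from Theorem \ref{thm:step}.
\end{proof}

\begin{corollary}\label{cor:plucker}
Let $W=V^{\oplus n}$, let $p$ be arbitrary, and let $1\le j,l\le n-3$. Then $K_{jl}$ is a summand of $\Phi^rS$ if and only if $l\le p^{r-1}j$ and $\bar l\le p^{r-1}\bar j$.
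\end{corollary}

\begin{proof}
For $r=1$ the condition says $j=l$, as required. Assume the claim for $r$. By self-duality it suffices to treat $K_{j'l'}$ in $\Phi^{r+1}S$ for $j'\le l'$, where the condition reads $l'\le p^rj'$.

If $K_{j'l'}$ occurs and $j'<l'$, then it lies in the first sum of \eqref{eq:step} for some summand $K_{jl}$ of $\Phi^rS$. We have $pu_t\ge j$ for even $v$, and $p(u_t+1)\ge j+2$ for odd $v$. In both cases $pj'\ge j+v$, so $p^rj'\ge l+v=l'$.

Conversely let $j'\le l'\le p^rj'$, and put $j=\min\{pj',l'\}$. Then $K_{jl'}$ occurs in $\Phi^rS$. Since $0\le pj'-j\le(p-1)n$, there is $t$ with $j+d_t=pj'$. The pair $(t,0)$ gives the arrow $(j,l')\to(j',l')$.
\end{proof}

For $W=V^{\oplus n}$, any $p$ and $r\gg0$, all $T(i)\otimes S$ with $i\le n-3$ occur in $\Phi^rS$ by \cite[\S5]{RSV2}. So for the Pl\"ucker ring the list in Theorem \ref{thm:main} is exact in every characteristic.

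\begin{example}
Let $W=S^5V$ and $p\ge7$. Then $K_{11}$ and $K_{22}$ occur in $\Phi S$. By self-duality, $K_{21}$ occurs in $\Phi^rS$ exactly when $K_{12}$ does. There is an arrow $(2,2)\to(1,2)$ if and only if $2+5t=p$ is solvable, and an arrow $(1,1)\to(1,2)$ if and only if $1+5t=p-2$ is solvable. Hence $K_{12}$ and $K_{21}$ occur in some $\Phi^rS$ if and only if $p\equiv\pm2\pmod5$.
\end{example}

\section{Proofs of the finiteness theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $G$-invariants in Theorem \ref{thm:equiv} and use \eqref{eq:inv}. For generic $W$ the functor $(-)^G$ is an equivalence between reflexive $(G,S)$-modules and reflexive $R$-modules \cite[\S3.1]{RSV2}. So the last claim follows from Proposition \ref{prop:K}(3).
\end{proof}

The decomposition is multigraded, so $R$ has FFRT for any choice of positive degrees on the summands of $W$. Adjoining polynomial variables preserves FFRT. We also use \cite[Proposition 3.1.6]{SVdB}: if $R_1\subset R_2$ are finitely generated connected graded $k$-algebras, $R_1$ is a direct summand of $R_2$ as an $R_1$-module, and $R_2$ has FFRT, then so does $R_1$. This covers invariants of tori. By enlarging $W$, it also removes the assumption $n\ge4$ as far as FFRT is concerned.

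\begin{proof}[Proof of Theorem \ref{thm:ffrt}]
In this proof $S=k[X]$, graded by total degree. Choose a filtration $0=X_0\subset\dots\subset X_c=X$ with $X_i/X_{i-1}=S^{e_i}V$. Since $V^{\otimes e_i}$ is tilting and $X_{i-1}$ is good, the multiplication $V^{\otimes e_i}\to S^{e_i}V$ lifts to $X_i$. Let $Z_i\subset V^{\otimes e_i}$ be the cone of decomposable tensors, a line if $e_i=0$. Adding the lifts gives an equivariant homogeneous map $Z=\prod_iZ_i\to X$. Looking at the last nonzero component shows that only $0$ maps to $0$. So the map is finite, and $\dim Z=\sum_i(e_i+1)=\dim X$.

The Segre rings $k[Z_i]=\bigoplus_a(S^aV)^{\otimes e_i}$ are Gorenstein and good. Hence so is $\tilde S=k[Z]$. It follows that $\tilde S$ is a free $S$-module and that $\tilde S^\vee$ is a free $\tilde S$-module of rank one. A homogeneous generator spans a $G$-stable line and is thus invariant, so $\tilde S^\vee$ is good. By Lemma \ref{lem:res}(3), $\tilde S\cong T\otimes S$ for a graded tilting module $T$, and $T_0=\tilde S_0=k$. So the inclusion $S\subset\tilde S$ splits equivariantly, and $S^G$ is a direct summand of $\tilde S^G$.

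Now $\tilde S^G$ is the ring of invariants of a torus acting on a polynomial extension of $\Sym(V^{\oplus\sum e_i})^G$. The inclusion is graded once the $i$-th group of $e_i$ vectors is given degree $1/e_i$ and denominators are cleared. By Theorem \ref{thm:main} and the remarks above, $S^G$ has FFRT. As $S$ is good, $S^G$ is strongly F-regular \cite[Theorem 6]{Has}. A strongly F-regular graded ring with FFRT has a simple ring of differential operators \cite[Theorem 4.2.1]{SVdB}.

For the last claim we must check that $\Sym(T(e))$ is good for $e\le2p-2$. The module $T(e)$ is a summand of $L\otimes L'$ with $L=S^aV$, $L'=S^{e-a}V$ and $a,e-a<p$. The Cauchy filtration of $\Sym(L\otimes L')$ has quotients $\nabla_\lambda(L)\otimes\nabla_\lambda(L')$, where $\nabla_\lambda$ denotes a polynomial dual Weyl module of the general linear group. Each $\nabla_\lambda(L)$ has a finite left resolution by polynomial tilting $\GL(L)$-modules, and these are sums of summands of tensor products of exterior powers of $L$ \cite{Don}. All $\wedge^iL$ are tilting for $G$: for $i<p$ they are summands of $L^{\otimes i}$, and for $i\ge p$ they are trivial or zero. So $\nabla_\lambda(L)$ is good for $G$. The same holds for $L'$, and the claim follows.
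\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rankone}]
Now $k$ has characteristic zero and $G$ is reductive of semisimple rank one. Its identity component $G^\circ$ is a quotient of $\SL_2\times H$ with $H$ a torus, and $X=\bigoplus_iS^{d_i}V\otimes\chi_i$ for characters $\chi_i$ of $H$. Take $d\ge\max_i d_i$. This representation of $\SL_2\times H$ is defined over $\Lambda=\ZZ[1/d!]$. Let $R'_\Lambda$ be its invariant ring over $\Lambda$, which is finitely generated \cite{Ses}.

In each degree $R'_\Lambda$ is a saturated sublattice of the polynomial ring. In characteristic $p>d$ the polynomial ring is good, so its invariants have the same dimensions as in characteristic zero. Hence the geometric fibers of $R'_\Lambda$ are the rings of $\SL_2\times H$-invariants. In positive characteristic they have FFRT, being torus invariants of rings covered by Theorem \ref{thm:ffrt}.

The finite group $G/G^\circ$ acts on $R'_\Lambda\otimes_\Lambda k=k[X]^{G^\circ}$. This action is defined over a finitely generated $\Lambda$-algebra $\Lambda'\subset k$ in which $|G/G^\circ|$ is invertible. Then $(R'_\Lambda\otimes_\Lambda\Lambda')^{G/G^\circ}$ is a flat model of $k[X]^G$ of finite type. Its geometric fibers are graded direct summands of geometric fibers of $R'_\Lambda$, so those of positive characteristic have FFRT.
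\end{proof}

\section{Failure of FFRT in small characteristic}\label{sec:counter}
We recall rank varieties \cite[\S5.8]{Ben}. Let $\Gamma=\langle g_1,g_2\rangle\cong(\ZZ/p)^2$ and let $N$ be a finite dimensional $k\Gamma$-module. Then $\mathcal V(N)\subset\PP^1$ is the set of $[a:b]$ such that $N$ is not free over the subalgebra generated by $a(g_1-1)+b(g_2-1)$. The variety of a direct sum is the union of the varieties of the summands, and the variety of an extension is contained in that union. By Dade's lemma, $\mathcal V(N)$ is empty only if $N$ is free.

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Write $X=S^dV\oplus V^{\oplus3}\oplus X'$, $S=k[X]$ and $R=S^G$, and define $\Phi$ as in \S\ref{sec:notation}. Suppose that $R$ has FFRT. This persists over a larger algebraically closed field, so we may assume that $k$ contains an element $\alpha$ transcendental over $\mathbb F_p$. We ignore gradings.

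\emph{Step 1.} Where two given vectors among the three have nonzero determinant, the map $X\to\Spec R$ is a trivial $G$-torsor. These open sets cover the complement of a closed set of codimension two. The module $\Phi^rS$ is reflexive, being the kernel of a map of free modules. Hence $\Phi^rS\cong(R^{1/p^r}\otimes_RS)^{\vee\vee}$. So all the $\Phi^rS$ are direct sums of modules from one finite set of $(G,S)$-modules.

\emph{Step 2.} Let $\Gamma=\mathbb F_p+\mathbb F_p\alpha\subset k\cong U$, with generators $g_1,g_2$ corresponding to $1,\alpha$. The polynomial $\phi(c)=\prod_{\gamma\in\Gamma}(c-\gamma)$ is additive and separable. Consider the point
\[
\eta=(f,y,0,0,0)\in X,\qquad f=y^d\phi(x/y)\in S^dV .
\]
The stabilizer of $y$ is $U$, and $f(x+cy,y)=f+\phi(c)y^d$. So the scheme-theoretic stabilizer of $\eta$ is the reduced group $\Gamma$. By Step 1, the fibers of the $\Phi^rS$ at $\eta$ involve only finitely many indecomposable $k\Gamma$-modules. Therefore only finitely many subsets of $\PP^1$ are rank varieties of summands of these fibers.

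\emph{Step 3.} Put $q=p^r$. The group scheme $G_r$ acts freely near $\eta$, so there $(-)^{G_r}$ is exact on equivariant $S$-modules. Thus the fiber of $\Phi^rS$ at $\eta$ is $(S/\mm_\eta^{[q]})^{G_r}$, with scalars acting through their $q$-th powers. Splitting off the third vector, we have $S/\mm_\eta^{[q]}=\bar S\otimes k[V]/\mm_0^{[q]}$, where $\bar S$ is a local Artin algebra on which $G_r$ acts freely. The second factor has the summand $\St$ in degree $p-1$. So $N=(\bar S\otimes\St)^{G_r}$ is a $\Gamma$-summand of $(S/\mm_\eta^{[q]})^{G_r}$.

Let $\mathfrak n$ be the maximal ideal of $O=\bar S^{G_r}$. By descent, $N$ is a free $O$-module and $N\otimes_O\bar S=\bar S\otimes\St$. Hence $N/\mathfrak nN\cong\St$ and $\mathfrak n^iN/\mathfrak n^{i+1}N\cong\mathfrak n^i/\mathfrak n^{i+1}\otimes\St$. As $\Gamma$ is a $p$-group, $N$ is an iterated extension of copies of $\St$. On $\St$, the element $a(g_1-1)+b(g_2-1)$ acts as $(a+b\alpha)F$ plus higher powers of $F$, and $F$ is a single Jordan block of size $p$. So $\mathcal V(N)\subset\mathcal V(\St)=\{[-\alpha:1]\}$.

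The module $N$ is not free over $k\Gamma$. Indeed, the $(p-1)$-st power of the first vector is a covariant $X\to\St$. It gives a $\Gamma$-invariant element of $N$ whose image in $\St$ is $y^{p-1}\ne0$. In a free module every invariant lies in the image of $\sum_{g\in\Gamma}g$, but this operator kills $\St$, because $\dim\St<|\Gamma|$. By Dade's lemma, $\mathcal V(N)=\{[-\alpha:1]\}$.

Once scalars act through $q$-th powers, this variety becomes $\{[-\alpha^{1/q}:1]\}$. Since $\alpha$ is transcendental, these points are distinct for distinct $q$. This contradicts Step 2.
\end{proof}

\end{document}
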